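# Approximating the Thickness of Graphs Within a Factor Below Two Is NP-Hard

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that, for every $0<\varepsilon<1$ and every sufficiently large fixed $k$, it is NP-hard to distinguish graphs of thickness at most $k$ from graphs of thickness greater than $(2-\varepsilon)k$. The hard instances are bipartite. For such inputs the result is optimal, because a minimum partition into forests is a $2$-approximation.

We also study the general problem of covering the edges of a graph by as few members of a fixed class $\mathcal F$ as possible. Assuming $\mathrm P\ne\mathrm{NP}$, we obtain the following.

- If $\mathcal F$ is the class of graphs of treewidth at most $s$, the best possible approximation ratio is exactly $s$, even asymptotically. For $K_h$-minor-free graphs with $4\le h\le 7$, it is exactly $h-2$.
- If $\mathcal F$ is proper, is closed under topological minors and $1$-sums, and contains a triangle, the problem has no asymptotic approximation scheme. In particular, this holds for outerthickness.

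The second result concerns the classes for which Lee, Liu, and Tsai (2026) proved NP-hardness of exact computation. Their theorem left open an algorithm that uses just one part more than the optimum.

## 1 Introduction

The *thickness* of a graph, introduced by Tutte (1963) [14], is the least number of planar graphs into which its edges can be partitioned. The *outerthickness*, introduced by Guy (1974) [7], is defined likewise with outerplanar graphs. More generally, the *$\mathcal F$-thickness* $\theta_{\mathcal F}(G)$ is the least number of edge sets that cover $E(G)$ and each form a member of the class $\mathcal F$ on the node set $V(G)$.

Mansfield (1983) [10] proved that recognizing thickness $2$ is NP-complete. Lee, Liu, and Tsai (2026) [8] settled the long-open complexity of outerthickness. They showed that testing $\theta_{\mathcal F}(G)\le k$ is NP-hard for every fixed $k\ge3$ whenever $\mathcal F$ is proper, has decidable membership, and satisfies the following conditions:

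- **(a)** $\mathcal F$ is closed under topological minors;
- **(b)** $\mathcal F$ is closed under $1$-sums;
- **(c)** $\mathcal F$ contains a triangle.

Bibrowski and Masařík (2026) [1] then treated $k=2$ for triangular forests.

The next question is how well these parameters can be approximated. The classical algorithm uses only forests as parts. A minimum partition into forests can be computed in polynomial time [4], and it approximates thickness within a factor of $3$ and outerthickness within a factor of $2$. See [11] for a survey.

The hardness results above exclude ratios below $3/2$ for thickness and below $4/3$ for outerthickness. However, they only separate $k$ from $k+1$. Indeed, the reduction in [8] starts from edge coloring, where one extra color always suffices by Vizing's theorem [15]. To our knowledge, no earlier result excludes an algorithm that comes within one part of the thickness or the outerthickness. We therefore consider the following problem.

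**Problem 1 (Gap $\mathcal F$-Thickness, with parameters $k\le\ell$).**

- **Input:** A simple graph $G$ with either $\theta_{\mathcal F}(G)\le k$ or $\theta_{\mathcal F}(G)>\ell$.
- **Question:** Is $\theta_{\mathcal F}(G)\le k$?

A polynomial-time algorithm has *asymptotic ratio* $\rho$ if it uses at most $\rho\,\theta+o(\theta)$ parts on graphs of $\mathcal F$-thickness $\theta$. If Problem 1 is NP-hard with $\ell=\rho k$ for all large fixed $k$, then no asymptotic ratio below $\rho$ is possible unless $\mathrm P=\mathrm{NP}$. Our main result is the following.

**Theorem 2.** *For every $0<\varepsilon<1$ and every sufficiently large fixed integer $k$, it is NP-hard to distinguish bipartite graphs of thickness at most $k$ from bipartite graphs of thickness greater than $(2-\varepsilon)k$.*

Theorem 2 is a special case of a stronger statement. In the Yes case the parts are very simple, and in the No case even a much larger class of parts does not help.

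**Theorem 3.** *Fix integers $s\ge2$ and $h\ge s+2$, and a real $0<\varepsilon<1$. For every sufficiently large fixed integer $k$, it is NP-hard to distinguish the following cases for a bipartite graph $G$.*

- ***Yes:*** *$E(G)$ can be partitioned into at most $k$ graphs of treedepth at most $s+1$.*
- ***No:*** *Every cover of $E(G)$ by graphs containing no subdivision of $K_h$ has more than $(s-\varepsilon)k$ members.*

This determines the approximability of several covering problems.

**Corollary 4.** *Unless $\mathrm P=\mathrm{NP}$, the best ratio achievable in polynomial time, whether absolute or asymptotic, is exactly*

1. *$2$ for the thickness of triangle-free graphs;*
2. *$s$ for covering by graphs of treewidth at most $s$, for every $s\ge2$;*
3. *$h-2$ for covering by $K_h$-minor-free graphs, for $4\le h\le7$.*

*In each case, a minimum partition into forests attains this ratio.*

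Theorem 3 does not apply to outerthickness, because $K_{2,3}$ has treedepth $3$. A second reduction handles every class that satisfies (a)–(c), with no decidability assumption.

**Theorem 5.** *Let $\mathcal F$ be a proper graph class satisfying (a)–(c). There is a $\delta>0$ such that, for every sufficiently large fixed integer $k$, it is NP-hard to distinguish $\theta_{\mathcal F}(G)\le k$ from $\theta_{\mathcal F}(G)>(1+\delta)k$.*

If a class satisfies (a) and (b) and has a member with an edge, but fails (c), then it is the class of forests. So among the proper classes that satisfy (a) and (b) and have a member with an edge, only the forests admit an asymptotic approximation scheme, unless $\mathrm P=\mathrm{NP}$. Table 1 summarizes the results.

| $\mathcal F$ | Lower bound (this paper) | Ratio attained by forests |
|---|---|---|
| cacti | $1+\delta$ | $3/2$ |
| outerplanar graphs | $1+\delta$ | $2$ |
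| planar graphs | $2$ | $3$ |
| planar graphs, triangle-free input | $2$ | $2$ |
| treewidth at most $s$ | $s$ | $s$ |
| $K_h$-minor-free, $4\le h\le7$ | $h-2$ | $h-2$ |

*Table 1: Asymptotic ratios. Any ratio strictly below the lower bound is NP-hard to achieve. The constant $\delta>0$ depends on the class.*

Our proofs build on several earlier ideas. Theorem 3 reduces from the hypergraph coloring theorem of Guruswami and Lee [6]. Attaching many nodes to the same set and applying the pigeonhole principle is a standard way to bound thickness parameters from below; see, for example, [3]. Theorem 5 takes from [8] the idea of placing each edge in a triangle with an auxiliary node, while forbidding paths between auxiliary nodes inside a part. In [8], such paths are forbidden by an edge-maximal graph, which loses its effect once there are extra parts. We forbid them by replication instead.

### 1.1 Paper Organization

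Section 2 fixes notation and states the results we use. Section 3 proves Theorem 3 and deduces Theorem 2 and Corollary 4. Section 4 proves Theorem 5. Section 5 contains concluding remarks.

## 2 Preliminaries

Graphs are finite, undirected, and simple. We write $[m]=\{1,\dots,m\}$. A class is *proper* if it omits some graph. A *$1$-sum* of two graphs identifies one node of the first with one node of the second. For a class closed under subgraphs, every cover can be turned into a partition, and we do so without comment.

A *root path* in a rooted forest is a path that starts at a root. The *height* of the forest is the largest number of nodes on a root path. A graph has *treedepth* at most $r$ if there is a rooted forest of height at most $r$ on its nodes such that every edge joins a node to one of its ancestors. Such a graph has treewidth at most $r-1$, and hence no $K_{r+1}$ minor. In particular, graphs of treedepth at most $3$ are planar.

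A graph is *$D$-sparse* if every set $A$ of nodes spans at most $D|A|$ edges. A $D$-sparse graph is $2D$-degenerate. For integer $D$, it therefore has an independent set containing at least a $1/(2D+1)$ fraction of its nodes.

**Theorem 6 (see Bollobás and Thomason [2]).** *For every $h$ there is an integer $d\ge1$ such that every graph containing no subdivision of $K_h$ is $d$-sparse.*

We reduce from the following two problems.

**Theorem 7 (Guruswami and Lee [6]).** *Fix integers $Q,C\ge2$ and $\chi\ge2$. Given a $QC$-uniform hypergraph $H$, it is NP-hard to distinguish the following cases.*

- ***Yes:*** *There is a coloring of $V(H)$ with $C$ colors in which every hyperedge contains at least $Q-1$ nodes of each color.*
- ***No:*** *Every coloring of $V(H)$ with at most $\chi$ colors has a monochromatic hyperedge.*

We may assume that each hyperedge consists of $QC$ distinct nodes. If repetitions are allowed, replace every node by $QC\chi$ copies, and every hyperedge by all choices of distinct copies. This preserves both cases, the second by the pigeonhole principle.

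**Theorem 8 (Feige [5]).** *There is a $\gamma_0>0$ with the following property. Given a 3-CNF formula in which every clause has three distinct variables and every variable occurs exactly five times, it is NP-hard to distinguish whether the formula is satisfiable or every assignment violates at least a $\gamma_0$ fraction of the clauses.*

## 3 Inapproximability of Thickness

Fix $s,h,\varepsilon$ as in Theorem 3, and let $d$ be given by Theorem 6. The case $s=2$, $h=5$ is the one needed for thickness. Set
$$
C=\lceil 8ds^2/\varepsilon\rceil ,
$$
and fix any integer $k\ge 2s^2C/\varepsilon$. Define
$$
q=\lfloor k/C\rfloor-(s-1),\qquad m=qC,\qquad D=dsk,\qquad \chi=2^{Csk}.
$$
Then $q\ge1$, and
$$
k-sC<m\le k-(s-1)C,\qquad \frac{4D}{C}\le\frac{\varepsilon k}{2s}. \tag{1}
$$

Let $H$ be an instance of Theorem 7 with parameters $Q=q+1$, $C$, and $\chi$. Its hyperedges have $m+C$ nodes. We take the $C$ colors of the Yes case to be the elements of $\mathbb Z_C$. Put
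$$
M=Csk+4D|V(H)|.
$$

We construct sets $U_1,\dots,U_s$, together with a family $\mathcal S_j$ of subsets of each $U_j$.

- The set $U_1$ has $(2D+1)m$ nodes, and $\mathcal S_1$ consists of all its $m$-element subsets.
- To obtain $(U_{j+1},\mathcal S_{j+1})$, take $C$ disjoint copies $(U^t,\mathcal S^t)$ of $(U_j,\mathcal S_j)$, indexed by $t\in\mathbb Z_C$. For every tuple $\sigma=(S_t)_{t\in\mathbb Z_C}$ with $S_t\in\mathcal S^t$ and every $v\in V(H)$, add $M$ new nodes, called the *$\sigma$-twins* of $v$. The set $U_{j+1}$ consists of the $C$ copies and all twins. The family $\mathcal S_{j+1}$ consists of all sets
$$
X\cup S_t,
$$
where $\sigma=(S_t)_{t\in\mathbb Z_C}$ is such a tuple, $t\in\mathbb Z_C$, and $X$ is obtained from a hyperedge of $H$ by replacing each node with one of its $\sigma$-twins.

Every member of $\mathcal S_j$ has $jm+(j-1)C\le sk$ nodes. Moreover,
$$
|U_{j+1}|=C|U_j|+|\mathcal S_j|^C M|V(H)|,\qquad
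|\mathcal S_{j+1}|\le C|\mathcal S_j|^C|E(H)|M^{m+C}.
$$
Since $s$, $C$, and $m$ are constants, the construction takes polynomial time. It has the following two properties, which we prove in Section 3.1.

**Proposition 9.** *Suppose that $H$ is a Yes-instance, and let $j\in[s]$. There are rooted forests $T_1,\dots,T_m$ on $U_j$, of height at most $j$, such that every $S\in\mathcal S_j$ contains pairwise disjoint sets $P_1(S),\dots,P_m(S)$, where $P_i(S)$ is the node set of a $j$-node root path of $T_i$.*

**Proposition 10.** *Suppose that $H$ is a No-instance, and let $j\in[s]$. For every $D$-sparse graph $R$ on $U_j$, some $S\in\mathcal S_j$ contains an independent set of $R$ of size at least $jm-(j-1)\cdot4D/C$.*

We now define $G$. Start with the node set $U=U_s$ and no edges. For every $S\in\mathcal S_s$, add $sk|U|^4$ new nodes, called the *clients* of $S$, and join each of them to all nodes of $S$. The graph $G$ is bipartite and has polynomial size.

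**Lemma 11.** *If $H$ is a Yes-instance, then $E(G)$ can be partitioned into at most $k$ graphs of treedepth at most $s+1$.*

*Proof.* Apply Proposition 9 with $j=s$. For $i\in[m]$, let the $i$-th part consist of the edges from every client of every $S\in\mathcal S_s$ to $P_i(S)$. Extend $T_i$ by making each client of $S$ a child of the last node of $P_i(S)$. The extended forest has height at most $s+1$, and every edge of the $i$-th part joins a node to an ancestor.

Each client has exactly $(s-1)C$ remaining edges. Distribute them among $(s-1)C$ further parts, one edge to each. These parts are star forests, so they have treedepth at most $2$. By (1), the total number of parts is $m+(s-1)C\le k$. ∎

**Lemma 12.** *If $H$ is a No-instance, then every cover of $E(G)$ by graphs containing no subdivision of $K_h$ has more than $(s-\varepsilon)k$ members.*

*Proof.* Let $G_1,\dots,G_K$ be a partition of $E(G)$ into such graphs. We may assume $K\le sk$. Let $R_i$ be the graph on $U$ in which two nodes are adjacent if they have at least $|U|^2$ common neighbors in $G_i$.

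The graph $R_i$ has fewer than $|U|^2$ edges. We can therefore greedily choose a different common neighbor for each of them, and these common neighbors are clients. Thus $G_i$ contains a subdivision of $R_i$. It follows that $R_i$ contains no subdivision of $K_h$, so it is $d$-sparse. Hence $R=R_1\cup\dots\cup R_K$ is $D$-sparse.

By Proposition 10 and (1), some $S\in\mathcal S_s$ contains an independent set $I$ of $R$ with
$$
|I|\ \ge\ sm-\frac{\varepsilon k}{2}\ >\ sk-s^2C-\frac{\varepsilon k}{2}\ \ge\ (s-\varepsilon)k .
$$

For each $i\in[K]$ and each pair of nodes in $I$, fewer than $|U|^2$ clients are adjacent to both nodes in $G_i$. In total, fewer than $sk|U|^4$ clients have two edges to $I$ in a common part. So some client of $S$ has its $|I|$ edges to $I$ in pairwise distinct parts. Therefore $K\ge|I|>(s-\varepsilon)k$. ∎

Lemmas 11 and 12 prove Theorem 3. Theorem 2 follows by taking $s=2$ and $h=5$, since graphs of treedepth at most $3$ are planar and planar graphs contain no subdivision of $K_5$.

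*Proof of Corollary 4.* The first lower bound is Theorem 2. The class of graphs of treewidth at most $s$ and the class of $K_{s+2}$-minor-free graphs both contain all graphs of treedepth at most $s+1$. Neither contains a subdivision of $K_{s+2}$. So Theorem 3 gives the other two lower bounds.

For the upper bounds, suppose that $G$ is covered by $\theta$ graphs whose $n$-node subgraphs have at most $\rho(n-1)$ edges for all $n\ge1$. By the theorem of Nash-Williams [12], $G$ has a partition into at most $\lceil\rho\theta\rceil$ forests. Edmonds' algorithm [4] finds such a partition, and forests belong to all the classes considered. We can take $\rho=2$ for triangle-free planar graphs and $\rho=s$ for treewidth at most $s$. For $K_h$-minor-free graphs with $4\le h\le7$, Mader's theorem [9] bounds the number of edges by $(h-2)n-\binom{h-1}{2}$ when $n\ge h-1$. So we can take $\rho=h-2$. ∎

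### 3.1 Proofs of Deferred Claims

In the Yes case, each twin spreads its $m$ parents evenly over the $C$ sets of its tuple, and twins of different colors serve each set in different forests. In the No case, all nodes of some hyperedge have the same small neighborhood in these sets, and one of the $C$ sets nearly avoids it.

*Proof of Proposition 9.* Let $c:V(H)\to\mathbb Z_C$ be a coloring in which every hyperedge has at least $q$ nodes of each color. Give each twin of $v$ the color $c(v)$. We use induction on $j$.

For $j=1$, let every $T_i$ be edgeless. For each $S\in\mathcal S_1$, let $P_1(S),\dots,P_m(S)$ be the $m$ singletons of $S$.

For the inductive step, use the forests and paths already constructed in each of the $C$ copies of $U_j$. Consider a tuple $\sigma=(S_t)_{t\in\mathbb Z_C}$ and a $\sigma$-twin $x$. In $T_i$, make $x$ a child of the last node of $P_i(S_t)$, where
$$
t\equiv i+c(x)\pmod C .
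$$
This defines rooted forests of height at most $j+1$ on $U_{j+1}$.

Now let $S=X\cup S_t$ be a member of $\mathcal S_{j+1}$. Since $m=qC$, for each color $a$ exactly $q$ indices $i\in[m]$ satisfy $i+a\equiv t\pmod C$. The set $X$ contains at least $q$ nodes of color $a$. Hence we can choose distinct nodes $x_1,\dots,x_m\in X$ with $i+c(x_i)\equiv t\pmod C$ for all $i$.

In $T_i$, the parent of $x_i$ is the last node of $P_i(S_t)$. The sets $P_i(S)=P_i(S_t)\cup\{x_i\}$ are therefore pairwise disjoint and form the required root paths. ∎

*Proof of Proposition 10.* We use induction on $j$. For $j=1$, the graph $R$ has an independent set of size $|U_1|/(2D+1)=m$, and this set belongs to $\mathcal S_1$.

Let $R$ be a $D$-sparse graph on $U_{j+1}$. Apply the induction hypothesis to each of the $C$ copies of $U_j$. This gives sets $S_t\in\mathcal S^t$ and independent sets $I_t\subseteq S_t$ with
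$$
|I_t|\ge jm-(j-1)\cdot 4D/C .
$$
Let $\sigma=(S_t)_{t\in\mathbb Z_C}$ and $W=\bigcup_tS_t$. Note that $|W|\le Csk\le M$.

Call a $\sigma$-twin *light* if it has at most $4D$ neighbors in $W$. For each $v\in V(H)$, there are at most $D(M+|W|)\le2DM$ edges of $R$ between the $\sigma$-twins of $v$ and $W$. So at least $M/2$ of these twins are light.

For each $v$, choose a light $\sigma$-twin $x_v$ uniformly and independently at random. The $\sigma$-twins span at most $DM|V(H)|$ edges. Each of these edges has both ends chosen with probability at most $4/M^2$. The expected number of edges among the chosen nodes is thus at most $4D|V(H)|/M<1$. Fix a choice for which $\{x_v:v\in V(H)\}$ is independent.

Color each $v\in V(H)$ by the set $N_R(x_v)\cap W$. This uses at most $2^{|W|}\le\chi$ colors, so some hyperedge $e$ is monochromatic. Let $Z\subseteq W$ be its color, and let $X=\{x_v:v\in e\}$.

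Since the nodes of $X$ are light, $|Z|\le4D$. The sets $S_t$ are pairwise disjoint, so $|Z\cap S_t|\le4D/C$ for some $t$. The set
$$
X\cup(I_t\setminus Z)
$$
is independent and is contained in $X\cup S_t\in\mathcal S_{j+1}$. Its size is at least $m+|I_t|-4D/C\ge(j+1)m-j\cdot4D/C$. ∎

## 4 Inapproximability of $\mathcal F$-Thickness

We now prove Theorem 5. Let $\mathcal F$ be a proper class satisfying (a)–(c). By (a), it is closed under subgraphs, and its members contain no subdivision of some fixed $K_h$. By Theorem 6, they are $d$-sparse for some $d$. The class is also closed under disjoint unions: join two members by an edge using two $1$-sums, and then delete that edge.

Suppose first that $K_{2,n}\in\mathcal F$ for all $n$. Smoothing a node of degree $2$ shows that $K_{1,1,n}\in\mathcal F$ for all $n$. Every graph of treedepth at most $3$ is a subgraph of a graph built from these by $1$-sums and disjoint unions. Hence Theorem 3 with $s=2$ proves Theorem 5 with $\delta=1/2$.

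**For the rest of this section, we fix an integer $\tau$ with $K_{2,\tau}\notin\mathcal F$.** All constants depend only on $\mathcal F$.

### 4.1 Absorbing Edges

The *cone* over a graph $X$ is obtained by adding a node adjacent to all nodes of $X$. Call $X$ *absorbable* if its cone belongs to $\mathcal F$. For outerplanar graphs, the absorbable graphs are the disjoint unions of paths.

By (a), subgraphs of absorbable graphs are absorbable. By (b), a graph is absorbable whenever all its components are. A single edge is absorbable by (c). The star $K_{1,\tau}$ is not, because its cone contains $K_{2,\tau}$.

Let $B(\alpha,\beta)$ be the tree consisting of an edge $zz'$, with $\alpha$ leaves attached to $z$ and $\beta$ leaves attached to $z'$. By the preceding remarks, we can fix $\alpha,\beta\ge0$ such that $B(\alpha,\beta)$ is absorbable but neither $B(\alpha+1,\beta)$ nor $B(\alpha,\beta+1)$ is.

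To *place a switch* on a path $(y,z,z')$ or $(y,z,z',y')$, attach $\alpha$ new leaves to $z$ and $\beta$ new leaves to $z'$. The *switch* is the tree formed by the path and these new *pendant edges*.

**Observation 13.** *Let $L$ be the set of pendant edges of a switch, and let $A$ be a set of edges of its path. Then $L\cup A$ is absorbable if and only if $A$ contains no two consecutive edges.*

*Proof.* If $A$ contains two consecutive edges, then $L\cup A$ contains $B(\alpha+1,\beta)$ or $B(\alpha,\beta+1)$. Otherwise, every component of $L\cup A$ is isomorphic to a subgraph of $B(\alpha,\beta)$. ∎

We use a variant of Theorem 8, obtained by the standard cycle of implications [13].

**Proposition 14.** *There is a $\gamma>0$ with the following property. Consider CNF formulas with $n$ variables and clauses of size two or three, in which each variable occurs twice with one sign and once with the other. It is NP-hard to distinguish whether such a formula is satisfiable or every assignment violates at least $\gamma n$ clauses.*

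*Proof.* Start with a formula from Theorem 8 that has $n_0$ variables, and hence $5n_0/3$ clauses. Replace the five occurrences of each variable by new variables $x_1,\dots,x_5$. Add the clauses $\neg x_i\vee x_{i+1}$, with indices modulo $5$. The new formula has $n=5n_0$ variables and the required form, and it is satisfiable if the original formula is.

Suppose that an assignment violates $u$ clauses of the new formula. Giving each original variable the value of its first copy violates at most $5u$ original clauses. In the No case, it follows that $u\ge\gamma_0n_0/3=\gamma_0n/15$. ∎

Given such a formula $\varphi$, we construct a graph $Y$.

- For each variable, take a new path with three edges and place a switch on it. Its two outer edges are the *ports* of the two occurrences that have the same sign. Its middle edge is the port of the third occurrence.
- For each clause, take a new edge, called the *clause edge*.
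- For each occurrence of a variable in a clause, join an end of its port to an end of the clause edge by a new path with three edges. This gives a path with edges $p_0,p_1,\dots,p_4$, where $p_0$ is the port and $p_4$ is the clause edge. We call it the *wire* of the occurrence. For each $j\in[4]$, place a switch $\Sigma_j$ on the path formed by $p_{j-1}$ and $p_j$.

We have $|V(Y)|=O(n)$. Every switch has a bounded number of nodes, and every node lies in a bounded number of switches. Every cycle of $Y$ uses at least two of the connecting paths, so it has length at least $6$. Since switches are trees of diameter at most $3$, they are induced subgraphs of $Y$.

An *absorption* assigns some of the edges of $Y$, each to one switch containing it, so that the edges assigned to each switch form an absorbable graph.

**Lemma 15.** *There is a constant $\eta>0$ such that the following hold.*

1. *If $\varphi$ is satisfiable, then some absorption assigns all edges of $Y$.*
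2. *If every truth assignment violates at least $\gamma n$ clauses, then every absorption leaves at least $\eta|V(Y)|$ edges unassigned.*

*Proof.* Take a satisfying assignment. Assign every pendant edge to its switch. On the wire of a true literal, assign $p_0$ to the variable's switch and $p_j$ to $\Sigma_j$ for $j\in[3]$. On the wire of a false literal, assign $p_{j-1}$ to $\Sigma_j$ for $j\in[4]$. Assign each clause edge to the switch $\Sigma_4$ of one true literal in the clause. No switch receives two consecutive edges of its path, so Observation 13 proves the first statement.

Now take an absorption that leaves $u$ edges unassigned. For each variable, make the literal of its middle port true if and only if that port is assigned to the variable's switch. Call a clause *intact* if all edges in the switches of its wires and in the switches of its variables are assigned. At most $3u$ clauses are not intact.

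Consider an intact clause. A pendant edge lies in only one switch, so all the switches just mentioned have received their pendant edges. The clause edge is assigned to the switch $\Sigma_4$ of one of its wires. By Observation 13, the edge $p_3$ of this wire is not assigned to $\Sigma_4$, so it is assigned to $\Sigma_3$. Repeating this argument shows that $p_0$ is assigned to the variable's switch.

If $p_0$ is the middle port, its literal is true by definition. If $p_0$ is an outer port, then by Observation 13 the middle port is not assigned to that switch, so the literal of $p_0$ is again true. Thus every intact clause is satisfied, and $3u\ge\gamma n$. Since $|V(Y)|=O(n)$, the second statement follows. ∎

### 4.2 From Absorption to Thickness

Greedily color the switches with a constant number $b$ of colors so that switches sharing a node have different colors. For $j\in[b]$, let $\mathcal W_j$ be the partition of $V(Y)$ that consists of the node sets of the switches of color $j$, together with singletons for all other nodes. Set
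$$
\delta=\min\left\{\frac12,\ \frac{\eta}{4b(d+\tau)}\right\}.
$$
Fix an integer $k$ large enough that $r=\lfloor k/b\rfloor\ge1/\delta$.

Choose a prime $p$ between $\max\{r,|V(Y)|\}$ and twice this number, and regard $V(Y)$ as a subset of $\mathbb Z_p$. For each *slope* $\lambda\in\{0,\dots,r-1\}$ and each $\mu\in\mathbb Z_p$, place a copy of $Y$ on the node set $V(Y)\times\mathbb Z_p$ by the map
$$
v\longmapsto(v,\ \mu+\lambda v).
$$
Let $Y^*$ be the union of these $rp$ copies. The $p$ copies of a given slope partition the nodes of $Y^*$. Two different copies share at most one node, so the copies are edge-disjoint.

For each copy of $Y$, each $j\in[b]$, and each $W\in\mathcal W_j$, create a new node, called a *hub*. Let $U$ be the set of hubs. The graph $G$ consists of $U$ and $2k\tau|U|^2$ disjoint *replicas* of $Y^*$. In every replica, each hub is joined to the nodes of its set $W$ in its copy of $Y$.

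The hubs are pairwise nonadjacent, and every other node is adjacent to exactly $br$ hubs. The construction takes polynomial time.

**Lemma 16.** *If $\varphi$ is satisfiable, then $\theta_{\mathcal F}(G)\le k$.*

*Proof.* Take an absorption that assigns all edges, and use it in every copy of $Y$ in every replica. We form one part for each slope $\lambda$ and each $j\in[b]$. From the copies of slope $\lambda$, this part takes all edges at the hubs of $\mathcal W_j$ and all edges assigned to switches of color $j$.

The neighborhoods of these hubs partition the non-hub nodes. So each component of the part is a cone over a disjoint union of absorbable graphs, and the part belongs to $\mathcal F$. These $br\le k$ parts cover $E(G)$. ∎

**Lemma 17.** *If every truth assignment violates at least $\gamma n$ clauses of $\varphi$, then $\theta_{\mathcal F}(G)>(1+\delta)k$.*

*Proof.* Suppose that $E(G)$ is partitioned into $K\le(1+\delta)k$ members of $\mathcal F$. Since $k\le br+b$ and $r\ge1/\delta$, we have
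$$
K-br\le\delta br+(1+\delta)b\le3\delta br. \tag{2}
$$

Call a replica *clean* if no part contains a path between two distinct hubs whose internal nodes all lie in that replica.

**Claim 18.** *Some replica is clean.*

*Proof of claim.* Fix a part and a pair of hubs. If $\tau$ different replicas each contained such a path, these paths would form a subdivision of $K_{2,\tau}$, contrary to (a). Hence fewer than $K\tau|U|^2\le2k\tau|U|^2$ replicas fail to be clean. ◁

From now on, we work in one clean replica. Each of its nodes has its $br$ edges to hubs in distinct parts. We call the node *free* in each of the other $K-br$ parts. An edge of the replica is *bad* if at least one of its ends is free in the part containing the edge.

**Claim 19.** *Some copy of $Y$ in the replica has fewer than $\eta|V(Y)|$ bad edges.*

*Proof of claim.* Consider a part in which $f$ nodes of the replica are free. These nodes span at most $df$ edges of the part.

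Let $z$ be one of them, and consider its neighbors in this part that are not free. Each such neighbor is joined to a hub within the part. By cleanliness, they are all joined to the same hub. There are fewer than $\tau$ of them, since otherwise the part would contain $K_{2,\tau}$. So the part has at most $(d+\tau)f$ bad edges.

The replica has $p|V(Y)|$ nodes. Summing over all parts and using (2), it has at most
$$
(d+\tau)\cdot3\delta br\cdot p|V(Y)|
$$
bad edges. One of the $rp$ edge-disjoint copies therefore has at most $3\delta b(d+\tau)|V(Y)|<\eta|V(Y)|$ bad edges. ◁

Fix such a copy, and let $yy'$ be one of its edges that is not bad. In the part containing $yy'$, both $y$ and $y'$ are joined to a hub. By cleanliness, it is the same hub. Since different copies share at most one node, this hub belongs to the fixed copy. Its set contains both $y$ and $y'$, so it is the node set of a switch. Switches are induced, so this switch contains the edge $yy'$. Assign $yy'$ to it.

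We check that this defines an absorption. Suppose that two edges assigned to the same switch share a node $y$. Then both lie in the part that contains the edge from $y$ to the hub of the switch. Thus each component of the edges assigned to a switch lies in a single part, together with all edges from that component to the hub. The cone over the component is therefore a subgraph of a member of $\mathcal F$. So every component is absorbable, and hence so is their union.

This absorption leaves only the bad edges unassigned. By Claim 19, that contradicts Lemma 15. ∎

Proposition 14 and Lemmas 16 and 17 complete the proof of Theorem 5.

## 5 Concluding Remarks

For thickness, Theorem 2 is optimal on triangle-free inputs, so any lower bound above $2$ must use triangles. We do not determine the best possible ratio on general graphs, which lies between $2$ and $3$. It would be interesting to know whether the asymptotic ratio $2$ can be approached. Our reductions also require $k$ to be large, and we do not know whether thickness $2$ can be distinguished from thickness at least $4$ in polynomial time.

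For outerthickness, our constant $\delta$ is small and is unlikely to be optimal. The hardness does, however, persist when the optimum grows polynomially with the input. The reduction in Section 4.2 runs in time polynomial in $k$, and choosing $k=b|V(Y)|$ gives a graph with $O(k^9)$ nodes. Consequently, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm partitions every $n$-node graph of outerthickness $\theta$ into at most $(1+\delta/2)\theta+n^{1/10}$ outerplanar graphs.
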